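\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\bfind}[1]{{\bf #1}}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\pars}{\par\smallskip}
\newcommand{\sep}{^{\rm sep}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Henselian Rationality]{A short proof of Henselian Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kuhlmann's theorem that an immediate function field
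$F$ of transcendence degree 1 over a tame field $K$ lies in $K(x)^h$ for some
$x\in F$. We enlarge $K$ to a maximal field inside an ultrapower of $K$, over
which the problem is solved by Riemann's inequality and the pigeonhole
principle. The argument is the same in every characteristic and every rank. We
also prove the versions of the theorem for separably tame fields and for higher
transcendence degree.
\end{abstract}

\maketitle

%
%
\section{Introduction}
%
%
\subsection{The Main Theorem}
In this paper, we give a new proof of the Henselian Rationality Theorem of
F.-V.~Kuhlmann \cite{K3}, in the full generality in which it is stated there.
A ``function field'' is a finitely generated field extension.

Valuations are written additively and may have any rank. A valued field $(K,v)$
has value group $vK$ and residue field $Kv$, and $av$ is the residue of $a$. A
\bfind{1-unit} is an element $a$ with $v(a-1)>0$. The letter $p$ stands for
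$\chara Kv$ if this is positive, and for $1$ otherwise. We write $\tilde{K}$,
$K\sep$ and $K^h$ for the algebraic closure, the separable-algebraic closure
and the henselization of $K$, and $F.L$ for a compositum. In each argument, the
valuation is extended to the algebraic closure of the largest field involved,
and all henselizations are formed there. An extension $(L|K,v)$ with $vL=vK$
and $Lv=Kv$ is \bfind{immediate}.

A finite extension $L$ of a henselian field $(K,v)$ is \bfind{tame} if
\begin{itemize}
\item[\bf (TE1)] $(vL:vK)$ is prime to $p$,
\item[\bf (TE2)] $Lv|Kv$ is separable,
\item[\bf (TE3)] $[L:K]=(vL:vK)[Lv:Kv]$.
\end{itemize}
A henselian field is a \bfind{tame field} if all of its finite extensions are
tame, and a \bfind{separably tame field} if all of its finite separable
extensions are. A valued function field $(F|K,v)$ is \bfind{henselian rational}
if $F\subseteq K(\cT)^h$ for some transcendence basis $\cT\subset F$ of $F|K$.
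The central case of the theorem is:

\begin{theorem}                     \label{tame}
Every immediate function field $(F|K,v)$ of transcendence degree 1 over a tame
field is henselian rational.
\end{theorem}

From it we will derive the general form:

\begin{theorem}                     \label{general}
Take a separably tame field $(K,v)$ and an immediate function field $(F|K,v)$
such that $F|K$ is separable.
\sn
a) \ If $\trdeg F|K=1$, then $(F|K,v)$ is henselian rational.
\sn
b) \ If $\trdeg F|K\geq 1$ and $(N,v)$ is a separably tame immediate extension
of $(F,v)$, then $N$ contains a finite separable extension $F_1$ of $F$ such
that $(F_1|K,v)$ is henselian rational.
\end{theorem}

\noindent
In part b), $(F_1|F,v)$ is automatically immediate, and $N|F$ need not be
separable. Over a tame field, which is perfect, every function field is
separable. So Theorem~\ref{general} contains both the tame and the separably
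tame version of the main theorem of \cite{K3}.

\pars
The proof of Theorem~\ref{tame} has three steps. First, a sufficiently saturated
ultrapower $K^*$ of $K$ contains a maximal field $M\supseteq K$ which has the
value group of $K$ and the residue field of $K^*$ (Proposition~\ref{M}). Second,
we form $E=F.M$ inside the ultrapower of $F$. The extension $(E|M,v)$ is no
longer immediate: $vE/vM$ is infinite cyclic. Counting the values in one
Riemann--Roch space, we find $u\in E$ such that $E^h$ is generated over $M(u)^h$
by a root of $u$ of order prime to $p$ (Proposition~\ref{count}). Third, $u$ is
represented by a family of elements $u_i\in F$, and $F\subseteq K(u_i)^h$ holds
for almost all $i$ (Section~\ref{secttame}).

\pars
Let us compare this with earlier work. Kuhlmann \cite{K3} starts with
separable-algebraically closed base fields of rank 1. He splits $F^h|K(x)^h$
into Galois extensions of degree $p$ and computes normal forms for them,
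separately in equal and in mixed characteristic; the latter case incorporates a
correction by Yu.~Ershov \cite{Er}. He then descends through tame extensions by
means of \cite{KV}, and reaches arbitrary rank with the Generalized Stability
Theorem of \cite{K1}. For algebraically closed base fields, see also M.~Temkin's
uniformization of one-dimensional valued fields \cite{T1}. Recently, A.~Ducros
and F.~Loeser \cite{DL} have given a geometric proof of Theorem~\ref{tame}. It
rests on the stable completions of Hrushovski and Loeser, the stability theorem,
a structure theorem for curves which implies semistable reduction, and a tame
descent theorem for discs. Our proof needs none of these tools. We quote only
textbook valuation theory, Kaplansky's results on pseudo Cauchy sequences,
Riemann's inequality, and the existence of saturated ultrapowers.

Several of the ideas we use are known. Some proofs of the stable reduction
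theorem first work over a maximal base field and then descend, as is pointed out
in \cite{T2}. Saturation has served to find limits of pseudo Cauchy sequences
since the work of Ax and Kochen. Studying Riemann--Roch spaces through valuation
bases is a classical method in the theory of constant reductions (cf.\
\cite{GMP}). Lemmas~\ref{closed}, \ref{cosets} and~\ref{dense} are known; we
include their short proofs. The induction in Section~\ref{secthigher} is that of
\cite{K3}. What we believe to be new is the use of the field $M$ to turn an
immediate function field into a value transcendental one, together with the
count in Proposition~\ref{count}.

%
%
\subsection{Applications}
\mbox{ }\sn
$\bullet$ \ {\bf Local uniformization.} \
Henselian rationality and the stability theorem are the two main ingredients in
the proof by Knaf and Kuhlmann \cite{KK} of local uniformization after a finite
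extension of the function field. The present paper gives a proof of the first
that is independent of the second.
\mn
$\bullet$ \ {\bf Model theory of valued fields.} \
The same two theorems underlie the Ax--Kochen--Ershov Principles for tame fields
in \cite{K2}. Although we work with ultrapowers, we use none of these
principles, so no circularity arises.

%
%
\section{Valuation theoretical tools}
We will use the following standard facts. For (F1)--(F3), see \cite{End} and
\cite{EP}.
\sn
{\bf (F1)} \ A finite extension $(L|K,v)$ satisfies
$(vL:vK)[Lv:Kv]\leq [L:K]$. The henselization is an immediate
separable-algebraic extension, and it is contained in every henselian extension
field. If $L|K$ is algebraic, then $L^h=L.K^h$.
\sn
{\bf (F2)} \ If $vz$ is not a torsion element modulo $vK$, then $z$ is
transcendental over $K$ and $vK(z)=vK\oplus\Z vz$. If $vz=0$ and $zv$ is
transcendental over $Kv$, then $vK(z)=vK$.
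\sn
{\bf (F3)} \ For a henselian field $(K,v)$, let $I_K$ be the inertia group, that
is, the group of all elements of $\Gal(K\sep|K)$ which act trivially on
$K\sep v$. The fixed field of its unique $p$-Sylow subgroup is the union of the
finite tame extensions of $K$. Hence $(K,v)$ is separably tame if and only if
the profinite group $I_K$ has order prime to $p$. A field is tame if and only if
it is separably tame and perfect. By (TE2) and (TE3), a tame field has a perfect
residue field and no proper immediate algebraic extension.
\sn
{\bf (F4)} \ A \bfind{pseudo Cauchy sequence} is a sequence
$(a_\nu)_{\nu<\lambda}$, with $\lambda$ a limit ordinal, such that
$v(a_\mu-a_\nu)<v(a_\rho-a_\mu)$ for $\nu<\mu<\rho$. A \bfind{limit} of it is an
element $z$ with $v(z-a_\nu)=v(a_{\nu+1}-a_\nu)$ for all $\nu$. Suppose that
$(K,v)$ has no proper immediate algebraic extension, and take a pseudo Cauchy
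sequence in $K$ without a limit in $K$. If $z$ is a limit in a valued extension
field and is transcendental over $K$, then $(K(z)|K,v)$ is immediate
(\cite[Theorems~2 and~3]{Ka}).

\pars
We call $(M,v)$ \bfind{maximal} if every pseudo Cauchy sequence in $M$ has a
limit in $M$; by \cite[Theorem~4]{Ka} this agrees with the usual definition. A
\bfind{ball} in $M$ is a set $\{c\in M\mid v(c-a)\geq\gamma\}$, where $a\in M$
and $\gamma$ lies in some ordered abelian group containing $vM$. In a maximal
field, every chain of balls has a nonempty intersection. Indeed, a chain without
a smallest member contains a strictly decreasing coinitial sequence $(B_\nu)$.
Any elements $a_\nu\in B_\nu\setminus B_{\nu+1}$ form a pseudo Cauchy sequence,
and its limits lie in every $B_\nu\,$.

\pars
The first lemma is a variant of \cite[Lemma~3.15]{K2} which also appears in
\cite{K3}. The Galois theoretic way of proving it goes back to F.~Pop.

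\begin{lemma}                       \label{closed}
Take a separably tame field $(N,v)$ and a subfield $L$ which is
separable-algebraically closed in $N$. If $Nv|Lv$ is algebraic, then $(L,v)$ is
separably tame.
\end{lemma}
\begin{proof}
Since $L\sep\cap N=L$, the field $L$ is henselian, and every $\tau\in I_L$ is
the restriction of some $\sigma\in\Gal(N\sep|N)$. The field $N\sep v$ is
algebraic over $Lv$, so it is purely inseparable over
$L\sep v\supseteq (Lv)\sep$. As $\sigma$ acts trivially on $L\sep v$, it
follows that $\sigma\in I_N\,$. Thus $I_L$ lies in a continuous homomorphic
image of $I_N\,$, and its order is prime to $p$.
\end{proof}

The second lemma is a special case of the existence of valuation bases over
maximal fields, due to W.~Baur \cite{B} (see also \cite{BCK}).

\begin{lemma}                       \label{cosets}
Take a maximal field $(M,v)$, an extension $(E|M,v)$ with $Ev=Mv$, and an
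$M$-subspace $V\subseteq E$ of finite dimension $d$. Then the values of the
nonzero elements of $V$ meet exactly $d$ cosets of $vM$.
\end{lemma}
\begin{proof}
Elements whose values lie in distinct cosets are linearly independent over $M$.
So we can choose $f_1,\ldots,f_r\in V$ whose values represent each of the cosets
in question exactly once, and we have to show that their span $W$ is $V$. Note
that $v\sum c_jf_j=\min_j vc_jf_j$ for all $c_j\in M$.

Suppose that $f\in V\setminus W$. To each $w=\sum c_jf_j\in W$ we attach the
balls
\[
B_j(w)\>=\>\{c\in M\mid v(c-c_j)\geq v(f-w)-vf_j\}\>,\qquad 1\leq j\leq r\>.
\]
If $v(f-w')\geq v(f-w)$, then $v(w'-w)\geq v(f-w)$, whence
$B_j(w')\subseteq B_j(w)$. So for each $j$ these balls form a chain, and they
have a common element $b_j\,$. Set $w_0=\sum b_jf_j\,$. For all $w\in W$ we have
that $v(w_0-w)\geq v(f-w)$, and therefore $v(f-w_0)\geq v(f-w)$. On the other
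hand, $v(f-w_0)\in vf_j+vM$ for some $j$. Since $Ev=Mv$, there is $c\in M$ with
$v(f-w_0-cf_j)>v(f-w_0)$, a contradiction.
\end{proof}

%
%
\section{Function fields over maximal fields}
We recall two facts about a function field $E|M$ of transcendence degree 1 in
which $M$ is relatively algebraically closed; they hold over any field $M$
(\cite[Theorems~1.4.11 and~1.4.17]{St}). The pole divisor of any
$u\in E\setminus M$ has degree $[E:M(u)]$. Further, if $g$ is the genus and $D$
is a divisor, then the $M$-vector space
$\cL(D)=\{f\in E^\times\mid (f)+D\geq 0\}\cup\{0\}$ has finite dimension and
satisfies \bfind{Riemann's inequality} $\dim\cL(D)\geq \deg D+1-g$.

\begin{proposition}                 \label{count}
Take a maximal field $(M,v)$ and a valued function field $(E|M,v)$ of
transcendence degree 1 such that $Ev=Mv$ and $vE/vM$ is torsion free. Then there
are $s\in E^h$ and a positive integer $e$ prime to $p$ such that
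\[
s^e\in E \quad\mbox{ and }\quad E^h\>=\>M(s)^h\>.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{cosets}, every intermediate field with value group $vM$ is equal
to $M$. Hence $M$ is relatively algebraically closed in $E$, and there is
$z\in E^\times$ with $vz\notin vM$. By (F1) and (F2), $vz$ generates a subgroup
of finite index in the torsion free group $vE/vM$. So $vE=vM\oplus\Z vt$ for
some $t\in E$. We define $\ord:E^\times\rightarrow\Z$ by
$vf\in vM+(\ord f)\,vt$. If $\ord u\ne 0$, then by (F1) and (F2),
\begin{equation}                    \label{index}
|\ord u|\>=\>(vE:vM(u))\>\leq\>[E:M(u)]\>.
\end{equation}

Let $g$ be the genus of $E|M$. Choose a divisor $D$ of degree $n\geq 2g+4$ and
set
\[
S\>=\>\{\ord f\mid 0\ne f\in\cL(D)\}\>.
\]
By Lemma~\ref{cosets} and Riemann's inequality, $S$ has at least $n+1-g$
elements. If $f,f'\in\cL(D)$ are linearly independent over $M$, then the pole
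divisor of $f/f'$ is at most $(f')+D$, and so
\begin{equation}                    \label{degree}
[E:M(f/f')]\>\leq\> n\>.
\end{equation}
By (\ref{index}) and (\ref{degree}), any two elements of $S$ differ by at most
$n$. Thus for $m=\min S$, the set $S$ is contained in $\{m,\ldots,m+n\}$ and
omits at most $g$ of these integers.

As $n\geq 2g+4$, there are two consecutive integers $e$ with $n/2<e\leq n-g$. We
take one that is prime to $p$. The $g+1$ pairs
\[
\{m+j\,,\,m+j+e\}\>,\qquad 0\leq j\leq g\>,
\]
lie in $\{m,\ldots,m+n\}$, and they are disjoint because $e>g$. So one of them
is contained in $S$. This yields a quotient $u=f/f'$ with
\[
\ord u\>=\>e \quad\mbox{ and }\quad [E:M(u)]\>\leq\> n\><\>2e\>.
\]

Since $Ev=Mv$, we can multiply $u$ by an element of $M$ so that $u/t^e$ becomes
a 1-unit. By Hensel's Lemma, $u=s^e$ for some $s\in E^h$. Now
\[
[M(s)^h:M(u)^h]\>\geq\>(vM(s):vM(u))\>=\>e\>,
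\]
while $[E^h:M(u)^h]\leq [E:M(u)]<2e$. Therefore, $[E^h:M(s)^h]<2$.
\end{proof}

%
%
\section{Proof of Theorems~\ref{tame} and~\ref{general}}
A trivially valued field has no proper immediate extension. So throughout this
section, $v$ is nontrivial on $K$.

%
%
\subsection{Maximal subfields of ultrapowers}
Take a tame field $(K,v)$. We fix an ultrafilter $\cU$ on some index set $J$
such that the ultrapower $(K^*,v)$ of $(K,v)$ is $|vK|^+$-saturated; such an
ultrafilter exists by \cite[Theorems~6.1.4 and~6.1.8]{CK}. ``Almost all'' refers
to $\cU$, and every field is embedded diagonally in its ultrapower. Saturation
will be used only in the following form: a pseudo Cauchy sequence in $K^*$ with
at most $|vK|$ terms has a limit in $K^*$. This holds because any finitely many
of the conditions for a limit are met by a late term of the sequence.

Ultraproducts of henselian fields are henselian, and forming ultraproducts
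commutes with passing to value groups and residue fields. The group $vK^*/vK$ is
torsion free, since for $n\geq 1$ and $\delta\in vK$, the equation
$n\gamma=\delta$ has at most one solution in $vK$.

Moreover, $(K^*,v)$ is tame. Indeed, $K^*$ and $K^*v$ are perfect. An extension
of $K^*$ of degree $n$ is generated by a root of an irreducible polynomial, so
it is an ultraproduct of extensions of $K$ of degree $n$. Almost all of these
have one and the same ramification index and residue degree, and then the
ultraproduct has them too. Hence it satisfies (TE1)--(TE3).

\begin{proposition}                 \label{M}
There is a field $M$ with $K\subseteq M\subseteq K^*$ such that $vM=vK$,
$Mv=K^*v$, and $(M,v)$ is maximal.
\end{proposition}
\begin{proof}
By Zorn's Lemma, there is an intermediate field $M$ with $vM=vK$ such that every
proper extension of $M$ in $K^*$ has a larger value group. As $vK^*/vK$ is
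torsion free, $M$ is relatively algebraically closed in $K^*$; in particular, it
is perfect. By (F2), $K^*v|Mv$ is algebraic. Thus Lemma~\ref{closed} shows that
$(M,v)$ is tame. Consequently, $Mv$ is perfect and $K^*v|Mv$ is separable. By
Hensel's Lemma, every element of $K^*v$ is then the residue of an element of
$K^*$ which is algebraic over $M$ and hence lies in $M$. So $Mv=K^*v$.

Take a pseudo Cauchy sequence $(a_\nu)$ in $M$. The values $v(a_{\nu+1}-a_\nu)$
are distinct elements of $vK$, so the sequence has at most $|vK|$ terms.
Therefore, it has a limit $z\in K^*$. If it had no limit in $M$, then $z$ would
be transcendental over $M$. As $(M,v)$ is tame, (F3) and (F4) would give
$vM(z)=vK$, contrary to the choice of $M$.
\end{proof}

%
%
\subsection{Tame base fields}       \label{secttame}
We prove Theorem~\ref{tame}. Let $\cU$, $K^*$ and $M$ be as above, and let
$F^*\subseteq\Omega$ be the ultrapowers of $F\subseteq F^h$ modulo $\cU$. Then
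$(\Omega,v)$ is henselian, and it is an immediate extension of $(K^*,v)$. We set
\[
E\>=\>F.M\>\subseteq\> F^*\>.
\]
An element of $F$ that is transcendental over $K$ is also transcendental over
$K^*$. Hence $E|M$ is a function field of transcendence degree 1. From
$\Omega v=K^*v=Mv$ we obtain that $Ev=Mv$. The group $vE/vM$ is contained in
$vK^*/vK$ and is therefore torsion free. So Proposition~\ref{count} provides
$s\in E^h\subseteq\Omega$ and $e$ prime to $p$ such that
\[
u\>:=\>s^e\in F^* \quad\mbox{ and }\quad F\>\subseteq\> M(s)^h\>.
\]

Represent $u$ by a family $(u_i)_{i\in J}$ of elements of $F$, and consider the
ultraproduct
\[
H\>=\>\prod_{i\in J} K(u_i)^h\,/\,\cU\>\subseteq\>\Omega\>.
\]
This is a henselian field which contains $K^*$ and $u$. It also contains $s$. To
see this, choose $c\in K^*$ such that $s/c$ is a 1-unit, which is possible
because $(\Omega|K^*,v)$ is immediate. By Hensel's Lemma, $u/c^e$ is the $e$-th
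power of a 1-unit of $H$. As $e$ is prime to $p$, two 1-units with the same
$e$-th power are equal. So $s/c\in H$.

It follows that $F\subseteq M(s)^h\subseteq H$. This means that each element of
$F$ lies in $K(u_i)^h$ for almost all $i$. Applying this to finitely many
generators of $F|K$, we find an index $i$ with $F\subseteq K(u_i)^h$. As $F|K$
is not algebraic, $u_i\in F$ is transcendental over $K$. This proves
Theorem~\ref{tame}.
\qed

%
%
\subsection{Separably tame base fields}
We will apply Theorem~\ref{tame} over the perfect hull of $K$ and then move the
generator slightly so that it lies in $F$. For this we need two lemmas. The
first is contained in \cite[Corollary~3.12]{K2}.

\begin{lemma}                       \label{dense}
A nontrivially valued separably tame field $(K,v)$ of characteristic $p>1$ is
dense in its perfect hull.
\end{lemma}
\begin{proof}
Take $c\in\tilde{K}$ and a power $q>1$ of $p$ with $c^q\in K$. For
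$b\in K^\times$ with $vb\geq 0$, the polynomial $X^q-bX-c^q$ is separable. Each
of its roots $\vartheta$ satisfies $(\vartheta-c)^q=b\vartheta$. This forces
$v\vartheta\geq\min\{0,vc\}$, and so
\[
v(\vartheta-c)\>\geq\>\delta\>:=\>(vb+\min\{0,vc\})/q\>.
\]
The splitting field $L$ is a tame extension of $K$. For $z\in L$ with
$vz\geq 0$, the residue of $\Tr_{L|K}(z)$ is $(vL:vK)\Tr_{Lv|Kv}(zv)$. By (TE1)
and (TE2) we can therefore choose such an element $z$ with $\Tr_{L|K}(z)=1$.
Then
\[
\Tr_{L|K}(z\vartheta)-c\>=\sum_{\sigma\in\Gal(L|K)}
\sigma z\cdot(\sigma\vartheta-c)
\]
has value at least $\delta$, and $\delta$ can be made arbitrarily large by the
choice of $b$.
\end{proof}

The second lemma says that the elements of $K(u)^h$ are Lipschitz functions of
$u$. For a related way of exchanging generators, see \cite[Theorem~11.1]{KV}.

\begin{lemma}                       \label{lipschitz}
Take any valued rational function field $(K(u)|K,v)$. For every $y\in K(u)^h$
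there is $\gamma\in vK(u)$ such that
\[
v(\sigma y-y)\>\geq\>\gamma+v(\sigma u-u)
\]
for all $K$-automorphisms $\sigma$ of the algebraic closure of $K(u)$ with
$v\circ\sigma=v$.
\end{lemma}
\begin{proof}
Let $R$ be the set of all $y\in K(u)^h$ for which such a $\gamma$ exists. It
contains $K$ and $u$ and is an additive group. It is a field, because
$v\sigma y=vy$ and
\[
\sigma(yz)-yz\>=\>\sigma y\,(\sigma z-z)+z\,(\sigma y-y)\>,\qquad
\sigma(y^{-1})-y^{-1}\>=\>\frac{y-\sigma y}{y\,\sigma y}\>.
\]
So it suffices to show that $R$ is henselian. Take a monic polynomial
$P=\sum a_jX^j$ over the valuation ring of $R$ with $va_0>0$ and $va_1=0$. It
has a root $y\in K(u)^h$ with $vy>0$, and we must show that $y\in R$. Since also
$v\sigma y>0$, we have that $v(P(\sigma y)-P(y))=v(\sigma y-y)$. On the other
hand,
\[
P(\sigma y)-P(y)\>=\>P(\sigma y)-\sigma(P(y))
\>=\>\sum_j (a_j-\sigma a_j)(\sigma y)^j\>.
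\]
Thus $v(\sigma y-y)\geq\min_j v(\sigma a_j-a_j)$, which shows that $y\in R$.
\end{proof}

Now we prove part a) of Theorem~\ref{general}. If $K$ is perfect, then
Theorem~\ref{tame} applies. Otherwise, let $K'$ be the perfect hull of $K$. It
has the same inertia group as $K$, so it is tame by (F3). Its value group is the
$p$-divisible hull of $vK=vF$, and its residue field is the perfect hull of
$Kv=Fv$. As $F.K'|F$ is purely inseparable, it follows that $(F.K'|K',v)$ is
immediate. By Theorem~\ref{tame}, $F\subseteq K'(u)^h$ for some
\[
u\>=\>\sum_{j=1}^r c_jy_j \qquad\mbox{with $c_j\in K'$ and $y_j\in F$.}
\]
We apply Lemma~\ref{lipschitz} over $K'$ and take one $\gamma$ that works for
$y_1,\ldots,y_r\,$. Let $\partial$ be the $K'$-derivation of $K'(u)^h$ with
$\partial u=1$. By Lemma~\ref{dense}, there are $b_j\in K$ such that
\[
v(b_j-c_j)+\gamma\>>\>0 \quad\mbox{ and }\quad
v(b_j-c_j)+v(\partial y_j)\>>\>0 \qquad (1\leq j\leq r)\>.
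\]
We claim that $F\subseteq K(x)^h$ for $x=\sum b_jy_j\in F$.

First, $\partial x=1+\sum (b_j-c_j)\partial y_j$ is a 1-unit, so the
differential $dx$ of $F|K$ is nonzero. Since $F|K$ is a separable function field
of transcendence degree 1, its space of differentials has dimension 1 and is
thus spanned by $dx$. Hence $F|K(x)$ is finite and separable.

Second, take any automorphism $\sigma$ of $\tilde{F}$ over $K(x)^h$. It fixes
$x$ and the elements of $K'$, and $v\circ\sigma=v$ because $K(x)^h$ is
henselian. We have that
\[
\sigma u-u\>=\>\sum_{j=1}^r (c_j-b_j)(\sigma y_j-y_j)\>.
\]
If $\sigma u\ne u$, then every summand on the right has value greater than
$v(\sigma u-u)$, which is impossible. So $\sigma u=u$, and by
Lemma~\ref{lipschitz}, $\sigma$ fixes all elements of $K'(u)^h\supseteq F$. The
separable extension $F.K(x)^h|K(x)^h$ is therefore trivial.
\qed

%
%
\subsection{The case of transcendence degree $>1$}     \label{secthigher}
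For part b) of Theorem~\ref{general}, we show by induction on $n=\trdeg F|K$
that there are $x_1,\ldots,x_n\in N$, separable-algebraic over $F$, such that
\[
F\>\subseteq\> K(x_1,\ldots,x_n)^h\>.
\]
These elements are then necessarily algebraically independent over $K$, and the
field $F_1=F(x_1,\ldots,x_n)$ has the required properties. The case $n=1$ is
part a).

For $n>1$, choose a separating transcendence basis $t_1,\ldots,t_n$ of $F|K$.
Let $N_0$ be the relative separable-algebraic closure of
$F_0=K(t_1,\ldots,t_{n-1})$ in $N$. Since $(N|K,v)$ is immediate,
Lemma~\ref{closed} shows that $(N_0,v)$ is separably tame. The function field
$(F.N_0|N_0,v)$ is immediate and has $t_n$ as a separating transcendence basis.
By part a), $F\subseteq N_0(x_n)^h$ for some $x_n\in F.N_0\,$.

By (F1), $N_0(x_n)^h$ is the union of the fields $L(x_n)^h$, where $L$ runs
through the finite extensions of $F_0$ in $N_0\,$. As $F|K$ is finitely
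generated, $F\subseteq L(x_n)^h$ for one of them. This $L$ is a separable
immediate function field of transcendence degree $n-1$ over $K$. The induction
hypothesis, applied to $L\subseteq N_0\,$, yields $x_1,\ldots,x_{n-1}\in N_0$
with $L\subseteq K(x_1,\ldots,x_{n-1})^h$. Hence
$F\subseteq K(x_1,\ldots,x_n)^h$. Finally, all $x_j$ lie in $F.N_0\,$, which is
separable-algebraic over $F$. This finishes the induction and the proof of
Theorem~\ref{general}.
\qed

\begin{thebibliography}{GMP}

\bibitem[B]{B} Baur, W.: {\it Die Theorie der Paare reell abgeschlossener
K\"orper}, in: Logic and Algorithmic, Monogr.\ Enseign.\ Math.\ {\bf 30} (1982),
25--34

\bibitem[BCK]{BCK} Blaszczok, A.\ -- Cubides Kovacsics, P.\ -- Kuhlmann, F.-V.:
{\it On valuation independence and defectless extensions of valued fields},
arXiv:1803.09821

\bibitem[CK]{CK} Chang, C.~C.\ -- Keisler, H.~J.: {\it Model Theory}, 3rd ed.,
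North-Holland, Amsterdam (1990)

\bibitem[DL]{DL} Ducros, A.\ -- Loeser, F.: {\it Nash structure of curves over a
valued field and tame henselian rationality}, arXiv:2608.00659

\bibitem[End]{End} Endler, O.: {\it Valuation Theory}, Springer, Berlin (1972)

\bibitem[EP]{EP} Engler, A.~J.\ -- Prestel, A.: {\it Valued Fields}, Springer,
Berlin (2005)

\bibitem[Er]{Er} Ershov, Yu.~L.: {\it On Henselian rationality of extensions},
Doklady Math.\ {\bf 78} (2008), 724--728

\bibitem[GMP]{GMP} Green, B.\ -- Matignon, M.\ -- Pop, F.: {\it On valued
function fields I}, Manuscripta Math.\ {\bf 65} (1989), 357--376

\bibitem[Ka]{Ka} Kaplansky, I.: {\it Maximal fields with valuations}, Duke
Math.\ J.\ {\bf 9} (1942), 303--321

\bibitem[KK]{KK} Knaf, H.\ -- Kuhlmann, F.-V.: {\it Every place admits local
uniformization in a finite extension of the function field}, Adv.\ Math.\
{\bf 221} (2009), 428--453

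\bibitem[K1]{K1} Kuhlmann, F.-V.: {\it Elimination of Ramification I: The
Generalized Stability Theorem}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362} (2010),
5697--5727

\bibitem[K2]{K2} Kuhlmann, F.-V.: {\it The algebra and model theory of tame
valued fields}, J.\ Reine Angew.\ Math.\ {\bf 719} (2016), 1--43

\bibitem[K3]{K3} Kuhlmann, F.-V.: {\it Elimination of Ramification II: Henselian
Rationality}, Israel J.\ Math.\ {\bf 234} (2019), 927--958; arXiv:1701.05508

\bibitem[KV]{KV} Kuhlmann, F.-V.\ -- Vlahu, I.: {\it The relative approximation
degree in valued function fields}, Math.\ Z.\ {\bf 276} (2014), 203--235

\bibitem[St]{St} Stichtenoth, H.: {\it Algebraic Function Fields and Codes}, 2nd
ed., Graduate Texts in Math.\ {\bf 254}, Springer, Berlin (2009)

\bibitem[T1]{T1} Temkin, M.: {\it Stable modification of relative curves}, J.\
Algebraic Geom.\ {\bf 19} (2010), 603--677

\bibitem[T2]{T2} Temkin, M.: {\it Introduction to Berkovich analytic spaces},
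arXiv:1010.2235

\end{thebibliography}

\end{document}
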